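\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Solvability and sharp decay for super-linear SPDEs]{Solvability and sharp decay for stochastic heat equations with a super-linear diffusion coefficient and a spatially homogeneous noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of
$$du=\Delta u\,dt+u^{1+\lambda}dF,\qquad (t,x)\in(0,\infty)\times\bR^d,$$
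for every $d\ge1$, every $\lambda>0$, and every nonnegative spatial covariance $f$ of $F$. Let $G(t)$ be the Dudley--Fernique entropy integral of the equation with additive noise. Nonzero local solutions exist if and only if $G$ is finite, a condition strictly stronger than Dalang's. The largest possible value of $\bE u(t,x)$ is comparable to $G(t)^{-1/\lambda}$, with constants depending only on $d$ and $\lambda$. Hence there is no nonzero stationary solution in any dimension, however weak the noise. For integrable covariances in the plane we obtain the exact asymptotics $u(t,x)\sim(\lambda\sqrt{f(\bR^2)/4\pi}\,\log t)^{-1/\lambda}$.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic heat equations with a super-linear diffusion coefficient have been studied since \cite{Mu91}, mostly in order to decide whether solutions explode. Two other questions are equally basic. For which noises can the equation be solved at all? What do its solutions do in the long run? This article answers both for
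\begin{equation}\label{eq}
du=\Delta u\,dt+u^{1+\lambda}dF,\quad u\ge0,\quad (t,x)\in(0,\infty)\times\bR^d;\qquad u(0,\cdot)=u_0,
\end{equation}
where $\lambda>0$. The centered Gaussian noise $F$ has covariance $\delta_0(t-s)f(x-y)$, where $f\neq0$ is any nonnegative and nonnegative definite tempered measure.

We first recall what is known. For space-time white noise on an interval or a circle, solutions do not explode if $\lambda<1/2$ \cite{Mu91} or $\lambda=1/2$ \cite{Sa}, and they can explode if $\lambda>1/2$ \cite{Mu00}. Krylov \cite{Kr99} treated $\lambda<1/2$ on the line. Choi and Han \cite{CH}, whose paper is our starting point, found conditions on $f$ and $\lambda$ that suffice for global solvability on $\bR^d$, even with random coefficients. Salins and Zhang \cite{SZ} reached larger exponents on bounded domains. Slightly super-linear coefficients on $\bR^d$ are considered in \cite{CFHS}. The assumptions on the noise in these papers are stronger than Dalang's condition \cite{Da}, which governs the Lipschitz theory, and they are not shown to be necessary.

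The long-time theory, begun by Dawson and Salehi \cite{DS}, concerns Lipschitz coefficients. Its central feature is a weak noise phase in dimensions $d\ge3$, in which there are nontrivial stationary solutions \cite{GL,CE,JKKM}. One might expect \eqref{eq} to share this phase, because its effective noise strength $u^\lambda$ is small when $u$ is small. We show that it does not.

Our three results are expressed through a single function. Let $V(t)$ be the variance of $Z(t,x)$, where $dZ=\Delta Z\,dt+dF$ and $Z(0)=0$, and put
\begin{equation}\label{G}
G(t):=\int_0^\infty\sqrt{V(te^{-z^2})}\,dz .
\end{equation}
Dalang's condition is $V<\infty$. The condition $G<\infty$ is the Dudley--Fernique condition for the continuity of $Z$.

The first result is that \eqref{eq} has a nonzero local solution if and only if $G<\infty$. Thus there are noises for which every Lipschitz equation is well posed, while \eqref{eq} has no nonzero solution for any $\lambda>0$.

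The second is a two-sided estimate, valid at all times. Solutions starting from a constant $a>0$ satisfy
$$\bE u(t,x)\asymp a\wedge G(t)^{-1/\lambda},$$
and the upper bound $NG(t)^{-1/\lambda}$ holds for arbitrary initial data. The constants do not depend on $f$. For a bounded integrable $f$, the decay rate is
\begin{equation}\label{rates}
t^{-\frac1{4\lambda}}\ \ (d=1),\qquad(\log t)^{-\frac1\lambda}\ \ (d=2),\qquad(\log t)^{-\frac1{2\lambda}}\ \ (d\ge3).
\end{equation}

The third concerns the critical dimension $d=2$. There $(\log t)^{1/\lambda}u(t,x)$ converges in $L_1(\Omega)$ to an explicit constant that does not depend on the initial level.

The main difficulty is the upper bound. The formal expectation of \eqref{eq} is the heat equation, so all of the decay comes from the failure of a local martingale to be a martingale. We show that $P_{t-r}u(r)(x)$ fluctuates at least as much as a one-dimensional diffusion. This gives bounds of the form $\bE[u(s+\tau)|\cF_s]\le\Phi(P_\tau u(s))$ with $\Phi$ concave. Such bounds can be composed, and iterating them yields a Sudakov-type inequality for the nonlinear equation (Lemma \ref{sudakov}).

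Several ideas are borrowed. Comparison with a diffusion through concave functions goes back to Hajek \cite{Ha}. Dunlap and Gu \cite{DG} related the planar Lipschitz equation to a diffusion in logarithmic time. The summation over scales follows the generic chaining \cite{Ta}. Finally, the level $u=\infty$ acts like a wall for $u^{-\lambda}$, and the last two rates in \eqref{rates} parallel the dynamic entropic repulsion of lattice interfaces \cite{DN}.

Section \ref{sec:pre} defines and constructs solutions, and Section \ref{sec:main} states the results. Sections \ref{sec:up} and \ref{sec:low} prove the upper and the lower bound. Section \ref{sec:2d} treats the plane, and the appendix proves a comparison principle.

We use the following notation. Let $p_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, $P_tg:=p_t*g$, $(g,h):=\int gh\,dx$, and
$$\sigma(m):=m^{1+\lambda},\qquad y(m):=\int_m^\infty\frac{dz}{\sigma(z)}=\frac{m^{-\lambda}}{\lambda}.$$
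The standard normal distribution function is $\cN$. The letters $N$ and $c$ denote positive constants that may change from line to line. In Sections \ref{sec:up} and \ref{sec:low} they depend only on $d$ and $\lambda$. We write $A\asymp B$ if $cB\le A\le NB$.

\section{Preliminaries}\label{sec:pre}

\subsection{The noise}
The filtration $\{\cF_t\}$ satisfies the usual conditions, and stochastic integrals are those of \cite{Wa,Da}. The quadratic variation of $\int_0^t\!\int g\,dF$ is $\int_0^t\|g(s)\|_\cH^2ds$, where
$$\langle g,h\rangle_\cH:=\iint g(x)h(x+z)\,dx\,f(dz).$$
The measure $f$ is symmetric. On nonnegative functions the form $\langle\cdot,\cdot\rangle_\cH$ is monotone and satisfies the Cauchy--Schwarz inequality. Put
$$k(t):=\|p_t\|_\cH^2=\int p_{2t}\,df,\qquad V(t)=\int_0^tk(s)\,ds.$$
The function $k$ is positive and continuous, and its Fourier representation shows that it is nonincreasing. Hence $V(Kt)\le KV(t)$ for $K\ge1$, and $G(t)$ is finite either for all $t>0$ or for none. Splitting \eqref{G} at the points $z^2=2^j\log2$ gives, with absolute constants,
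\begin{equation}\label{Gsum}
G(t)\asymp\sum_{j\ge0}2^{j/2}\sqrt{V(t_j)},\qquad t_j:=t\,2^{-2^j}.
\end{equation}

\begin{lem}\label{chain}
Let $G<\infty$, and let $g$ be predictable with $|g|\le1$. Then $I(s,x):=\int_0^s\!\int p_{s-r}(x-z)g(r,z)F(dr,dz)$ has a continuous version. There is $N=N(d)$ such that, for every cube $Q$ of side $\sqrt t$,
\begin{equation}\label{tail}
\bP\Big(\sup_{[0,t]\times Q}|I|>NrG(t)\Big)\le3e^{-r^2},\qquad r\ge0.
\end{equation}
If also $\bE|I(s,x)|\le Ke^{-|x|^2/K}$ for some $K$ and all $s\le t$, then almost surely $\sup_{s\le t}|I(s,x)|\to0$ as $|x|\to\infty$.
\end{lem}

\begin{proof}
Let $s\le s'\le t$ and $\delta:=s'-s+|x-x'|^2$. For $\rho\ge\delta$ we have
$$|p_{\rho+s'-s}(x'-\cdot)-p_\rho(x-\cdot)|\le N(\delta/\rho)^{1/2}p_{8\rho}(x-\cdot).$$
For $\rho<\delta$ we use the triangle inequality. It follows that $I(s',x')-I(s,x)$ is the terminal value of a continuous martingale whose quadratic variation is at most
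$$N\int_0^tk(\rho)\Big(1\wedge\frac\delta\rho\Big)d\rho\le NV(\sqrt{t\delta}).$$
For the last step, when $\delta<t$, split the integral at $\sqrt{t\delta}$ and use $\sqrt{\delta/t}\,V(t)\le V(\sqrt{t\delta})$. So the increment is sub-Gaussian with this variance.

Let $D_j\subset[0,t]\times Q$ be the grid with time mesh $t4^{-2^j}$ and space mesh $\sqrt t\,2^{-2^j}$. It has at most $e^{N2^j}$ points. Let $r\ge1$. Outside an event of probability $e^{-r^22^j}$, every increment between points of $D_{j+1}$ with $\delta\le9(d+1)t4^{-2^j}$ is at most $Nr2^{j/2}\sqrt{V(t_j)}$. Chaining and \eqref{Gsum} give the continuous version and
$$\bP\Big(\sup_{[0,t]\times Q}|I|>\max_{D_j}|I|+Nr\sum_{i\ge j}2^{i/2}\sqrt{V(t_i)}\Big)\le2e^{-r^22^j}.$$
The case $j=0$ gives \eqref{tail}. For the last assertion, take $Q=\sqrt t(z+[0,1]^d)$ with $z\in\mathbb Z^d\setminus\{0\}$, $r=1$, and $|z|\le2^j<2|z|$. Both $\bE\max_{D_j}|I|$ and $e^{-2^j}$ are summable in $z$, so the Borel--Cantelli lemma applies.
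\end{proof}

\begin{rem}
One has $G(t)\asymp\bE\sup_{s\le t}Z(s,0)$. The bound on the supremum from above is \eqref{tail}. The bound from below follows from $\bE|Z(s,0)-Z(s',0)|^2\ge V(|s-s'|)$ and the majorizing measure theorem \cite{Ta}, by evaluating Fernique's functional at the uniform measure on $[0,t]$. We do not use this fact.
\end{rem}

\subsection{Solutions and subsolutions}
Let $\psi(x):=1/\cosh|x|$. A \emph{test function} is a smooth $\phi\ge0$ on $[0,T]\times\bR^d$ such that $\phi$, $\partial_t\phi$, $D\phi$ and $D^2\phi$ are bounded by a multiple of $\psi$.

\begin{defn}\label{def}
A predictable field $u\ge0$ is a \emph{subsolution} if, for every $T$,
\begin{equation}\label{integr}
\sup_{t\le T}\,(u(t),\psi)+\int_0^T\|\psi\sigma(u(t))\|_\cH^2\,dt<\infty\quad\text{(a.s.)},
\end{equation}
and for every test function the process
\begin{equation}\label{weak}
(u(t),\phi(t))-\int_0^t(u,\partial_s\phi+\Delta\phi)\,ds-\int_0^t\!\!\int\phi\,\sigma(u)\,dF
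\end{equation}
is almost surely nonincreasing. It is a \emph{solution} if \eqref{weak} is constant. A solution on $[0,\tau]$, where $\tau$ is a stopping time, is defined by restricting both conditions to $t\le\tau$.
\end{defn}

No moments and no continuity are assumed. If $u$ is a solution on $[0,\tau]$, then $u1_{t\le\tau}$ is a subsolution.

Let $u$ be a subsolution and fix $(S,x)$. Testing with the heat kernel gives, for $r<S$,
\begin{equation}\label{X}
\begin{gathered}
X_r:=P_{S-r}u(r)(x)=X_0+M_r-A_r,\\
\langle M\rangle_r'=\|p_{S-r}(x-\cdot)\sigma(u(r))\|_\cH^2,
\end{gathered}
\end{equation}
where $M$ is a continuous local martingale and $A$ is nondecreasing.

\begin{lem}\label{ito}
Let $s<T<S$. Let $\Phi(r,m)$ be continuous and bounded below on $[s,T]\times[0,\infty)$, of class $C^{1,2}$ for $r<T$, and nondecreasing in $m$. Suppose that $(\Phi_r+\frac12\langle M\rangle'_r\Phi_{mm})(r,X_r)\le\zeta_r$ for a bounded predictable $\zeta$. Then
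$$\bE[\Phi(T,X_T)|\cF_s]\le\Phi(s,X_s)+\bE\Big[\int_s^T\zeta_r\,dr\Big|\cF_s\Big].$$
\end{lem}

\begin{proof}
The process $X_{r+}$ has only negative jumps. By It\^o's formula, $\Phi(r,X_{r+})-\int_s^r\zeta$ is a local supermartingale on $[s,T)$, and it is bounded below. Apply Fatou's lemma, together with $X_T\le X_{T-}$ and $X_{s+}\le X_s$.
\end{proof}

The choice $\Phi=m$ gives $\bE[P_\ep u(t)(x)|\cF_s]\le P_{t-s+\ep}u(s)(x)$. If $u(t,\cdot)$ is lower semicontinuous, Fatou's lemma yields
\begin{equation}\label{super}
\bE[u(t,x)|\cF_s]\le P_{t-s}u(s)(x)\qquad\text{for all }s<t\text{ and all }x.
\end{equation}
In general \eqref{super} holds after $u(t)$ is replaced by $\liminf_jP_{1/j}u(t)$, which changes it only on a Lebesgue null set. We always use a version satisfying \eqref{super}.

\subsection{Construction of solutions}\label{sec:con}
Assume $G<\infty$, and let $\sigma_n(z):=\sigma((z\vee0)\wedge n)$. For $0<b\le n$, $j\ge0$, and nonrandom bounded continuous $w_0\ge0$, consider
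\begin{equation}\label{lip}
dw=\big(\Delta w-j(w-b)_+\big)dt+\sigma_n(w)\,dF,\qquad w(0)=w_0.
\end{equation}
The coefficients are Lipschitz and $V<\infty$. So the Picard iteration of \cite{Da} gives a unique mild solution with second moments bounded on each $[0,T]\times\bR^d$. It is continuous by Lemma \ref{chain}, and it satisfies the weak formulation by the stochastic Fubini theorem.

\begin{lem}\label{comp}
For fixed $n$, the solution of \eqref{lip} is nonnegative, nondecreasing in $w_0$ and in $b$, and nonincreasing in $j$.
\end{lem}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\noindent\emph{Local solutions.} Let $0\le u_0\in C_c^\infty$, and let $u_n$ solve \eqref{lip} with $j=0$ and $w_0=u_0$. Since $u_n\ge0$ and $\bE u_n(t)=P_tu_0$, we have $\bE|u_n(t)-P_tu_0|\le2P_tu_0$. By Lemma \ref{chain}, $u_n$ has continuous paths in $C_0(\bR^d)$. Hence, for $n>\sup u_0$,
\begin{equation}\label{taun}
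\tau_n:=\inf\{t:\sup_xu_n(t,x)\ge n\}>0\quad\text{(a.s.)},
\end{equation}
and $u_n$ is a bounded continuous solution of \eqref{eq} on $[0,\tau_n]$. By uniqueness these solutions are consistent.

We call \eqref{eq} \emph{non-explosive} if $\tau_n\to\infty$ almost surely for all such $u_0$. By the main theorem of \cite{CH}, this holds in each of the following cases:
\begin{enumerate}[(a)]
\item $d=1$ and $\lambda<1/2$;
\item $f$ is a continuous function and $\lambda<1/d$;
\item $d\ge2$, $\lambda<1/(2d)$, and $\int_{|x|<1}|x|^{\frac{1-\gamma-d}{1-2\lambda}}f(dx)<\infty$ for some $\gamma>0$.
\end{enumerate}

\smallskip
\noindent\emph{Limit solutions.} Suppose \eqref{eq} is non-explosive, and let $u_0\ge0$ be bounded and continuous. Choose nonnegative $u_0^i\in C_c^\infty$ increasing to $u_0$. By Lemma \ref{comp}, the corresponding global solutions $u^i$ increase to a lower semicontinuous field $u$, which we call a \emph{limit solution}.

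It is a solution in the sense of Definition \ref{def}. Indeed, $\Delta\psi\le N\psi$, so
$$0\le e^{-Nt}(u^i(t),\psi)\le(u_0,\psi)+\int_0^t\!\!\int e^{-Ns}\psi\,\sigma(u^i)\,dF.$$
The right side is a nonnegative local martingale with a fixed initial value. Its supremum and its quadratic variation are therefore bounded in probability, uniformly in $i$. Monotone convergence gives \eqref{integr}, and then \eqref{weak} passes to the limit by dominated convergence.

\smallskip
\noindent\emph{Reflected solutions.} These exist for every $\lambda$, and are obtained by penalization as in \cite{DP}. Let $w_0\le b\le n$. As $j\to\infty$, the solutions $w_j$ of \eqref{lip} decrease to a field $w\ge0$, which we call a \emph{solution reflected at level $b$}. Taking expectations in \eqref{lip} gives $j\int_0^tP_{t-s}\bE(w_j(s)-b)_+ds\le b$. Thus $w\le b$ and $\sigma_n(w)=\sigma(w)$ almost everywhere. By dominated convergence, $w$ is a subsolution, and for all $s<t$ and $x$, almost surely,
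\begin{equation}\label{mild}
w(t,x)\le P_{t-s}w(s)(x)+\int_s^t\!\!\int p_{t-r}(x-z)\sigma(w(r,z))\,F(dr,dz).
\end{equation}
This implies \eqref{super}. Letting $s\uparrow t$ through times at which $w(s)\le b$ almost everywhere, we also get $w(t,x)\le b$ almost surely for every $(t,x)$.

\section{Main results}\label{sec:main}

Throughout this section $d\ge1$, $\lambda>0$, and $f$ are arbitrary unless stated otherwise.

\begin{thm}[Solvability]\label{T1}
The following are equivalent.
\begin{enumerate}[(i)]
\item $G(1)<\infty$.
\item For every nonnegative $u_0\in C_c^\infty$, equation \eqref{eq} has a bounded continuous solution on $[0,\tau]$ for some almost surely positive stopping time $\tau$.
\item Some subsolution satisfies $\bP(u(t)\neq0)>0$ for some $t>0$.
\end{enumerate}
\end{thm}

\begin{proof}
See Section \ref{sec:up}.
\end{proof}

Define
$$\theta(t):=\sup\bE u(t,x),$$
where the supremum is over all $x$ and all subsolutions, with any initial data and on any stochastic basis.

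\begin{thm}[Sharp decay]\label{T2}
In the following statements all constants depend only on $d$ and $\lambda$.
\begin{enumerate}[(i)]
\item For every $t>0$ we have $\theta(t)\asymp G(t)^{-1/\lambda}$, where $\infty^{-1/\lambda}:=0$.
\item Let $G<\infty$. Let $u$ be a continuous solution, a limit solution, or a reflected solution, with $u_0\equiv a>0$. Then, for all $t>0$, $x\in\bR^d$, and $0<h\le a/2$,
$$\bE u(t,x)\asymp a\wedge G(t)^{-1/\lambda},\qquad\bP(u(t,x)\le h)\le Nh^\lambda G(t).$$
\end{enumerate}
\end{thm}

\begin{proof}
See Sections \ref{sec:up} and \ref{sec:low}.
\end{proof}

By (ii), the variables $G(t)^{1/\lambda}u(t,x)$, $t\ge1$, are tight in $(0,\infty)$. So the theorem gives the typical size of $u$ as well as its mean.

\begin{thm}[The planar case]\label{T3}
Let $d=2$, $f(\bR^2)<\infty$, and $G<\infty$. Put
$$C_*:=\Big(\frac{4\pi}{\lambda^2f(\bR^2)}\Big)^{1/(2\lambda)}.$$
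Then $(\log t)^{1/\lambda}\theta(t)\to C_*$ as $t\to\infty$. If $u$ is a limit solution or a reflected solution with $\inf u_0>0$, then
$$\lim_{t\to\infty}\,\sup_x\,\bE\big|(\log t)^{1/\lambda}u(t,x)-C_*\big|=0.$$
\end{thm}

\begin{proof}
See Section \ref{sec:2d}.
\end{proof}

\begin{corollary}\label{cor}
Let $u$ be a subsolution.
\begin{enumerate}[(i)]
\item For $t>1$ we have $\bE u(t,x)\le N(V(1)\log t)^{-1/(2\lambda)}$. In particular, if the law of $u(t)$ does not depend on $t$, then $u=0$.
\item If $u_0\in L_1$ is nonrandom and nonzero, then $\bE\|u(t)\|_{L_1}<\|u_0\|_{L_1}$ for all $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), restrict \eqref{G} to $z^2\le\log t$ and use Theorem \ref{T2}. For (ii), integrate \eqref{cev} below in $x$, noting that $\Phi^0(\eta,m)<m$ for $\eta,m>0$.
\end{proof}

Thus the total mass, on which the non-explosion proofs in \cite{Kr99,CH} rest, is never a true martingale for such data.

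\begin{example}[\textbf{Riesz and integrable kernels}]
If $f=|x|^{-\alpha}$ with $0<\alpha<2\wedge d$, then $G(t)$ is a multiple of $t^{(2-\alpha)/4}$, and $\theta(t)\asymp t^{-(2-\alpha)/(4\lambda)}$. If $f$ is bounded and integrable, then $k(t)\asymp(1+t)^{-d/2}$. For large $t$, $G(t)$ is then of order $t^{1/4}$, $\log t$, or $\sqrt{\log t}$ according as $d=1$, $d=2$, or $d\ge3$. This gives \eqref{rates}.
\end{example}

\begin{example}[\textbf{Dalang's condition is not enough}]
Let $d\ge3$, $\beta>0$, and $f(x)=\int_0^{1/2}s^{-2}|\log s|^{-\beta}e^{-|x|^2/s}ds$. As $t\downarrow0$,
$$k(t)=\int_0^{1/2}s^{-2}|\log s|^{-\beta}(1+8t/s)^{-d/2}ds\asymp t^{-1}|\log t|^{-\beta}.$$
Dalang's condition holds if and only if $\beta>1$, whereas \eqref{eq} has a nonzero local solution if and only if $\beta>2$. That Dalang's condition allows discontinuous solutions of the additive equation is known; see \cite{FK}.
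\end{example}

\begin{rem}
Section \ref{sec:up} uses only a lower bound on the diffusion coefficient. The upper bound for $\theta$ and Corollary \ref{cor} therefore hold for any coefficient that is at least $\ep u^{1+\lambda}$, with $V$ replaced by $\ep^2V$. For instance, changing the coefficient $\beta u$, $\beta>0$, to $\beta u+\ep u^{1+\lambda}$ leaves no nonzero nonnegative stationary solution, for any $\ep>0$.
\end{rem}

\begin{rem}
Unlike \cite{CH}, we treat only the Laplacian. We do not claim uniqueness for non-decaying data, and for $d\ge3$ we determine the order of decay but not the constant.
\end{rem}

\section{Proof of the upper bound}\label{sec:up}

We begin by bounding the quadratic variation in \eqref{X} from below.

\begin{lem}\label{qv}
There is $c_0=c_0(d,\lambda)>0$ such that, for all $\rho>0$ and Borel $g\ge0$,
\begin{align}
\|p_\rho\sigma(g)\|_\cH^2&\ge c_0k(\rho)\,\sigma\big((p_\rho,g)\big)^2,\label{qv1}\\
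\|p_\rho\sigma(g)\|_\cH^2&\ge\frac{k(\rho/2)^2}{2^dk(\rho)}\,\sigma\big((p_{\rho/2},g)\big)^2.\label{qv2}
\end{align}
\end{lem}

\begin{proof}
By the symmetry of $f$,
$$f*p_\rho(x)=e^{-|x|^2/4\rho}\int\cosh\Big(\frac{x\cdot z}{2\rho}\Big)p_\rho(z)f(dz)\ge e^{-|x|^2/4\rho}k(\rho/2).$$
Hence, for $h\ge0$,
\begin{equation}\label{cs}
\sqrt{k(\rho)}\,\|h\|_\cH\ge\langle h,p_\rho\rangle_\cH\ge k(\rho/2)\int h(x)e^{-|x|^2/4\rho}dx.
\end{equation}
Taking $h=p_\rho\sigma(g)$ and using Jensen's inequality gives \eqref{qv2}.

Next, partition $\bR^d$ into the cubes $Q$ of the lattice $\sqrt\rho\,\mathbb Z^d$. Since $f\ge0$, translates of \eqref{cs} give
$$\|h\|_\cH^2\ge\sum_Q\|h1_Q\|_\cH^2\ge c\,k(\rho)\sum_Q\Big(\int_Qh\Big)^2.$$
Let $h=p_\rho\sigma(g)$ again, and put $\pi_Q:=\int_Qp_\rho$. Two applications of H\"older's inequality give
$$(p_\rho,g)\le\sum_Q\Big(\int_Qh\Big)^{\frac1{1+\lambda}}\pi_Q^{\frac\lambda{1+\lambda}}\le\Big(\sum_Q\Big(\int_Qh\Big)^2\Big)^{\frac1{2+2\lambda}}\Big(\sum_Q\pi_Q^{\frac{2\lambda}{1+2\lambda}}\Big)^{\frac{1+2\lambda}{2+2\lambda}}.$$
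The last sum is independent of $\rho$, and it is finite because $\lambda>0$. This proves \eqref{qv1}.
\end{proof}

Call $\Phi(\eta,m)\ge0$ a \emph{barrier} if it is continuous on $[0,\infty)^2$, of class $C^{1,2}$ for $\eta>0$, nondecreasing and concave in $m$, and satisfies $\Phi_\eta\ge\frac12\sigma(m)^2\Phi_{mm}$. Apply Lemma \ref{ito} to $\Phi(c_0\int_r^Tk(S-q)dq,m)$. By \eqref{qv1} we may take $\zeta=0$, so
\begin{equation}\label{bar}
\bE[\Phi(0,X_T)|\cF_s]\le\Phi\Big(c_0\int_{S-T}^{S-s}k(\rho)\,d\rho,\ X_s\Big),\qquad s<T<S.
\end{equation}
Put $\Theta(t):=y(\theta(t))\in[0,\infty]$. By \eqref{super}, $\theta$ is nonincreasing, so $\Theta$ is nondecreasing.

\begin{lem}\label{first}
For all $t>0$ we have $\Theta(t)\ge c\sqrt{V(t)}$. This includes the case $V=\infty$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the distribution function of the gamma law with shape parameter $1/(2\lambda)$. Set
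$$\Phi^0(\eta,m):=m\Gamma(z),\qquad z:=\frac{y(m)^2}{2\eta}.$$
This is the classical formula for the mean of the strict local martingale $dY=\sigma(Y)dB$. From $z\Gamma''=(\frac1{2\lambda}-1-z)\Gamma'$ we get
$$\Phi^0_{mm}=-\frac{4\lambda^2z^2\Gamma'(z)}m,\qquad\Phi^0_\eta=-\frac{mz\Gamma'(z)}\eta=\frac12\sigma^2\Phi^0_{mm}.$$
A nonnegative concave function on $[0,\infty)$ is nondecreasing, so $\Phi^0$ is a barrier. Moreover $\Phi^0(0,m)=m$, and $\Gamma(z)\le Nz^{1/(2\lambda)}$ gives $\Phi^0\le N\eta^{-1/(2\lambda)}$. Use \eqref{super} and \eqref{bar} with $S=t$ and $s=0$, and let $T\uparrow t$. We obtain
\begin{equation}\label{cev}
\bE u(t,x)\le\bE\,\Phi^0\big(c_0V(t),P_tu_0(x)\big)\le NV(t)^{-1/(2\lambda)}.
\end{equation}
This proves the lemma.
\end{proof}

Call a nondecreasing concave function $\Phi:[0,\infty)\to[0,\infty)$ a \emph{$\tau$-bound} if every subsolution satisfies
$$\bE[u(s+\tau,x)|\cF_s]\le\Phi\big(P_\tau u(s)(x)\big)\qquad\text{for all }s,x.$$
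The constant $\theta(\tau)$ is a $\tau$-bound, because $u(s+\cdot)$ is a subsolution under $\bP(\cdot|\Omega_0)$ for every $\Omega_0\in\cF_s$ of positive probability.

If $\Phi$ is a $\tau$-bound and $\tilde\Phi$ is a $\tilde\tau$-bound, then $\Phi\circ\tilde\Phi$ is a $(\tau+\tilde\tau)$-bound. Indeed, two applications of Jensen's inequality give
\begin{equation}\label{compose}
\begin{aligned}
\bE[u(s+\tilde\tau+\tau)|\cF_s]&\le\bE\big[\Phi(P_\tau u(s+\tilde\tau))\big|\cF_s\big]\\
&\le\Phi\big(P_\tau\tilde\Phi(P_{\tilde\tau}u(s))\big)\le\Phi\circ\tilde\Phi\big(P_{\tau+\tilde\tau}u(s)\big).
\end{aligned}
\end{equation}
The next lemma is the key step.

\begin{lem}\label{sudakov}
Let $V<\infty$ and $0<\tau'<\tau$. For every integer $n\ge2$,
$$\Theta(n\tau)\ge\Theta(\tau')+c\sqrt{\big(V(\tau)-V(\tau')\big)\log n}.$$
\end{lem}

\begin{proof}
We may assume $\theta(n\tau)>0$. Then $b:=\theta(\tau')\in(0,\infty)$ by Lemma \ref{first}. Let
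$$\varphi(\eta,y):=\cN\Big(\frac{y-y(b)}{\sqrt\eta}\Big),\qquad\Phi(\eta,m):=\int_0^m\varphi(\eta,y(z))\,dz.$$
The function $\Phi$ is nondecreasing and concave in $m$, and $\Phi(0,m)=m\wedge b$. Since $y'=-1/\sigma$,
$$\Phi_\eta-\tfrac12\sigma^2\Phi_{mm}=\int_0^m\varphi_\eta\,dz+\tfrac12\sigma\varphi_y.$$
This expression vanishes at $m=0$. As $\varphi_\eta=\frac12\varphi_{yy}$, its derivative in $m$ is $\frac12\sigma'\varphi_y\ge0$. So $\Phi$ is a barrier.

Fix $\eta:=c_0(V(\tau)-V(\tau'))$, and take $S=s+\tau$ and $T=S-\tau'$. By \eqref{super} and the definition of $b$, we have $\bE[u(S,x)|\cF_T]\le X_T\wedge b$. Hence \eqref{bar} shows that $\Phi(\eta,\cdot)$ is a $\tau$-bound. By \eqref{compose}, $\theta(n\tau)\le m_n$, where
$$m_1:=\theta(\tau),\qquad m_{i+1}:=\Phi(\eta,m_i).$$

Put $y_i:=y(m_i)$ and $z_i:=(y_i-y(b))/\sqrt\eta$. These sequences increase, $z_1\ge0$, and $y_1\ge c\sqrt\eta$ by Lemma \ref{first}. The decreasing function $\varsigma(y):=-dm/dy=(\lambda y)^{-1-1/\lambda}$ therefore satisfies $\varsigma(y_i+\sqrt\eta)\ge c\,\varsigma(y_i)$. It follows that
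\begin{align*}
\varsigma(y_i)(y_{i+1}-y_i)\ge m_i-m_{i+1}&=\int_{y_i}^\infty\big(1-\varphi(\eta,y)\big)\varsigma(y)\,dy\\
&\ge c\sqrt\eta\,\varsigma(y_i)\,\cN(-z_i-1).
\end{align*}
Thus $z_{i+1}-z_i\ge ce^{-z_i^2}$. Summing gives $z_ne^{z_n^2}\ge c(n-1)$, and so $z_n\ge c\sqrt{\log n}$. Since $\Theta(n\tau)\ge y_n=\Theta(\tau')+z_n\sqrt\eta$, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bounds in Theorem \ref{T2}}]
If $V=\infty$, use Lemma \ref{first}. Otherwise let $t_j$ be as in \eqref{Gsum}, $t_{-1}:=t$, and $\eta_j:=V(t_j)-V(t_{j+1})$. For $j\ge0$, the ratio $t_{j-1}/t_j$ is an integer with logarithm at least $2^{j-1}\log2$. By Lemma \ref{sudakov},
$$\Theta(t_{j-1})\ge\Theta(t_{j+1})+c\,2^{j/2}\sqrt{\eta_j}.$$
Iterating over even and odd $j$ separately gives $\Theta(t)\ge c\sum_j2^{j/2}\sqrt{\eta_j}$. On the other hand $\sqrt{V(t_j)}\le\sum_{i\ge j}\sqrt{\eta_i}$, so \eqref{Gsum} gives $G(t)\le N\sum_i2^{i/2}\sqrt{\eta_i}$. Hence $\theta(t)\le NG(t)^{-1/\lambda}$. The bound $\bE u(t,x)\le a$ in (ii) is \eqref{super}.
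\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
The implication (i)$\Rightarrow$(ii) is \eqref{taun}. Given (ii) with $u_0\ne0$, the subsolution $u1_{t\le\tau}$ satisfies (iii) by continuity. If $G=\infty$, then $\theta\equiv0$ by the bound just proved, so (iii) implies (i).
\end{proof}

\section{Proof of the lower bound}\label{sec:low}

The lower bound uses the equation only where $u$ is small.

\begin{lem}\label{low}
Let $G<\infty$ and $0<a\le a'$. Let $u$ be a continuous solution, a limit solution, or a solution reflected at a level $b\ge a'$. Then, for $s\ge0$ and $t>0$, with $\Sigma:=N\sigma(a')G(t)$,
\begin{gather}
\bE u(s+t,x)\ge P_t\bE\big(u(s)\wedge a\big)(x)-\Sigma e^{-(a'-a)^2/\Sigma^2},\label{low1}\\
\bE\big(P_t(u_0\wedge a)(x)-u(t,x)\big)_+\le N\sigma(a)G(t).\label{low2}
\end{gather}
\end{lem}

\begin{proof}
Both inequalities pass to the monotone limits of Section \ref{sec:con}. So we may assume that $u$ is a continuous solution or one of the fields $w_j$. After a time shift we may take $s=0$. Let $I$ be the stochastic convolution of $\sigma(u\wedge a')$, and set
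$$D(r):=P_r(u_0\wedge a)+I(r)-u(r),\qquad O:=\{(r,z):r>0,\ u(r,z)<a'\}.$$

Almost surely, the continuous field $D$ solves the heat equation in the open set $O$. To see this, take $\phi\in C_c^\infty$ and an interval $J$ with $J\times\operatorname{supp}\phi\subset O$. The penalization vanishes there, and the noise coefficients of $u$ and $I$ agree. A continuous local martingale is constant on every interval on which its quadratic variation is constant. Hence $(D(r),\phi)-\int_0^r(D,\Delta\phi)$ is constant on $J$. Using countably many $\phi$, we see that $D$ is a distributional, and so a classical, solution in $O$.

We have $D(0)\le0$. Also $D\le a+I$ everywhere, and $D\le I-(a'-a)$ on $\{u\ge a'\}$. Fix $\omega$, and let $B$ be a Brownian motion with generator $\Delta$ started at $x$. Apply optional stopping to $D(t-r,B_r)$ at the first time when $(t-r,B_r)\notin O$ or $|B_r-x|=L$. By \eqref{tail}, $I$ grows at most polynomially in space, so the contribution of the second case disappears as $L\to\infty$. We obtain
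$$D(t,x)\le R:=\sum_Q\pi_Q\sup_{[0,t]\times Q}\big(I-(a'-a)\big)_+ .$$
Here $Q$ runs over a partition of $\bR^d$ into cubes of side $\sqrt t$, and $\pi_Q$ is the probability that $B$ visits $Q$ by time $t$. By scaling, $\sum_Q\pi_Q\le N$. So \eqref{tail} gives $\bE R\le\Sigma e^{-(a'-a)^2/\Sigma^2}$. Since $\bE I(t,x)=0$, this proves \eqref{low1}. For \eqref{low2}, take $a'=a$ and use $\bE|I(t,x)|\le N\sigma(a)G(t)$.
\end{proof}

\begin{proof}[\textbf{End of the proof of Theorem \ref{T2}}]
Apply \eqref{low2} with $2h$ in place of $a$. It gives $h\,\bP(u(t,x)\le h)\le N\sigma(h)G(t)$, which is the second claim in (ii). For $h=c(a\wedge G(t)^{-1/\lambda})$ with $c$ small, this probability is at most $1/2$, so $\bE u(t,x)\ge h/2$. Reflected solutions with $a=b$ exist for every $a$ and are subsolutions. Taking $a$ large gives the lower bound in (i).
\end{proof}

\section{Proof for the planar case}\label{sec:2d}

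We assume the hypotheses of Theorem \ref{T3} and put $\kappa:=f(\bR^2)/8\pi$. Constants may now depend on $f$ and on fixed parameters. We have
\begin{equation}\label{2d}
\rho k(\rho)\uparrow\kappa\quad(\rho\uparrow\infty),\qquad\|h\|_\cH^2\le8\pi\kappa\|h\|_{L_2}^2,\qquad p_\rho^2=\frac{p_{\rho/2}}{8\pi\rho}.
\end{equation}
Note that $y(C_*)=\sqrt{2\kappa}$.

\subsection{The upper bound}
Lemma \ref{sudakov} uses one range of scales for variance and another for repetition, and so loses a constant factor. We now use every scale for both purposes. The test function is built from an oscillating travelling wave, as for the KPP equation in \cite{AW}.

\begin{lem}\label{2up}
We have $\liminf_{t\to\infty}\Theta(t)/\log t\ge\sqrt{2\kappa}$.
\end{lem}

\begin{proof}
Fix $0<\kappa'<\kappa$ and $0<\gamma<\gamma'<\sqrt{2\kappa'}$. Since $\Theta$ is monotone, it suffices to find an integer $n$ such that, for all large $\tau$,
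\begin{equation}\label{goal}
\Theta(T)\ge\Theta(\tau)+L,\qquad\text{where }T:=e^{n+1}\tau,\quad L:=\gamma(n+1).
\end{equation}
Let $n\ge9$ and $q_0:=\lceil\sqrt n\rceil$.

\emph{Step 1. The wave.} The roots of $\frac{\kappa'}2z^2-\gamma'z+1$ are $\mu\pm i\omega$ with $\mu,\omega>0$. Let $z_0$ be the first positive local maximum point of $e^{\mu z}\sin\omega z$. Define $W=0$ on $(-\infty,0]$, $W'=Ce^{\mu z}\sin\omega z$ on $[0,z_0]$, and $W'=1$ on $[z_0,\infty)$, where $C$ makes $W'$ continuous.

The function $\frac{\kappa'}2W''-\gamma'W'+W$ vanishes for $z<0$ and is a positive constant on $(0,z_0)$. It is continuous at $z_0$ and increases afterwards. Convolving with a smooth probability density supported in $[0,1]$, we obtain a smooth $W$ with
$$\tfrac{\kappa'}2W''-\gamma'W'+W\ge0,\quad0\le W'\le1,\quad0\le W''\le N,\quad z-N\le W(z)\le z_+ .$$
Then $\Psi(q,h):=e^qW(h+\gamma'(n-q))$ satisfies $\Psi_q+\frac{\kappa'}2\Psi_{hh}\ge0$ and $0\le\Psi_h\le e^q$.

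\emph{Step 2. A time near which little mass is lost.} Suppose \eqref{goal} fails, and put $b:=\theta(\tau)$. By Theorem \ref{T2}, $b>0$ and $b\to0$ as $\tau\to\infty$. We have $\Theta(T)-\Theta(\tau)\ge(b-\theta(T))/\sigma(b)$. So, after a translation, some subsolution satisfies $\bE u(T,0)>b-L\sigma(b)$. On $[\tau,T]$, the function
$$m(r):=\bE P_{T-r}u(r)(0)$$
is nonincreasing, with values in $(b-L\sigma(b),b]$.

For $r,\rho\ge\tau$ with $r+\rho\le T$, we have $\bE[u(r+\rho)|\cF_r]\le P_\rho u(r)\wedge b$. Therefore
\begin{align}
\bE P_{T-r-\rho}\big(P_\rho u(r)-b\big)_+(0)&\le m(r)-m(r+\rho),\label{above}\\
\bE P_{T-r-\rho}\big(b-P_\rho u(r)\big)_+(0)&\le L\sigma(b).\label{below}
\end{align}
For integers $q_0\le i\le n$, put $\delta_i:=(m(S-Te^{-i})-m(S))/\sigma(b)$. The average of $\delta_i$ over $S\in[T/2,3T/4]$ is at most $4Le^{-i}$. We fix $S$ in this interval with
\begin{equation}\label{S}
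\sum_{i=q_0}^ne^i\delta_i\le4nL.
\end{equation}

\emph{Step 3. Logarithmic time.} For $q\in[q_0,n]$, let $\rho:=Te^{-q}$, so that $2\tau\le\rho\le T/4$. Put
$$H_q:=\frac{P_\rho u(S-\rho)(x)-b}{\sigma(b)}.$$
Let $\bar\bE$ denote expectation followed by integration against $p_{T-S}(x)dx$. Then $\bar\bE H_q\ge-L$ and $\bar\bE(H_i-H_{i+1})\le\delta_i$. Also $\bar\bE(H_n)_+\le\delta_n$ by \eqref{above}.

Let $\Lambda_q\,dq$ be the quadratic variation of the martingale part of $H$. By \eqref{qv2},
$$\Lambda_q\ge\frac{\rho k(\rho/2)^2}{4k(\rho)}\Big(\frac{P_{\rho/2}u(S-\rho)(x)}b\Big)^{2+2\lambda}.$$
The first factor tends to $\kappa$ by \eqref{2d}. Since $p_{T-S}\le2p_{T-S+\rho/2}$, inequality \eqref{below} gives $\bar\bE(1-P_{\rho/2}u(S-\rho)/b)_+\le2Lb^\lambda$. Consequently, for fixed $n$,
\begin{equation}\label{o1}
\sup_{q_0\le q\le n}\bar\bE(\kappa'-\Lambda_q)_+=o(1)\qquad(\tau\to\infty).
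\end{equation}

For $q\in[i,i+1]$, the function $e^{i+1}h-\Psi(q,h)$ is nondecreasing in $h$. Lemma \ref{ito}, written in the variable $q$, applies to it with $\zeta_q=Ne^n(\kappa'-\Lambda_q)_+$. With \eqref{o1} it gives
$$\bar\bE\Psi(i,H_i)\le\bar\bE\Psi(i+1,H_{i+1})+e^{i+1}\delta_i+o(1).$$
We sum over $q_0\le i<n$ and use $\Psi(n,h)\le e^nh_+$ and \eqref{S}. The result is
$$e^{q_0}\big(\gamma'(n-q_0)-L-N\big)\le\bar\bE\Psi(q_0,H_{q_0})\le4enL+o(1),$$
where $N$ does not depend on $n$. As $\gamma'>\gamma$, the left side exceeds $4enL+1$ when $n$ is large. For such an $n$, \eqref{goal} holds for all large $\tau$.
\end{proof}

\subsection{The lower bound}
Fix $\gamma>\sqrt{2\kappa}$. Choose $K>1$ and $\ep\in(0,1)$ with
\begin{equation}\label{K}
\gamma^2(1-K^{-\lambda})^2>2\kappa(1+\ep)^2.
\end{equation}
For large $t$, put $\ell:=\log t$, $\beta:=1/(\lambda\gamma\ell)$, and $a:=\beta^{1/\lambda}$.

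\begin{lem}\label{2low}
Let $w$ be a solution reflected at level $(K+1)a$, with $w_0\le a$. As $t\to\infty$,
$$\bE\big(P_tw_0(x)-w(t,x)\big)_+=o(a),$$
uniformly in $x$, $w_0$, and the truncation level $n$.
\end{lem}

\begin{proof}
Let $v:=w/a\le K+1$. By \eqref{mild},
\begin{equation}\label{J}
v(r)\le P_{r-s}v(s)+J_{s,r},\qquad J_{s,r}(z):=\beta\int_s^r\!\!\int p_{r-q}(z-\cdot)\sigma(v(q))\,dF.
\end{equation}
We first show that, for large $t$,
\begin{equation}\label{peak}
\bP(v(S,x)>K)\le2t^{-1-\ep}\qquad(0<S\le t,\ x\in\bR^2).
\end{equation}
Write $X_r:=P_{S-r}v(r)(x)=X_0+M_r-A_r$ as in \eqref{X}, and let $X_r^*:=1\vee\sup_{s<r}X_s$. The process $X^*$ is continuous, because $X_0\le1$ and $X$ has no upward jumps. Also $v(S,x)\le X_S^*$ by \eqref{J}.

\emph{Step 1. The quadratic variation of $M$.} Let $\rho:=S-r$. We always have $\langle M\rangle_r'\le N\beta^2k(\rho)$. To improve this, take $L\ge1$ and put $s:=(r-L\rho)_+$. Then
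$$P_{r-s}v(s)(z)\le X_r^*+NL^{-1/2}\big(1+|z-x|/\sqrt\rho\big).$$
This is clear if $s=0$. Otherwise it follows by comparing $p_{L\rho}(z-\cdot)$ with $p_{(L+1)\rho}(x-\cdot)$ in $L_1$. Let $|\cdot|_\rho$ be the norm of $L_2(p_{\rho/2}(x-z)dz)$. Since $\sigma^2$ is Lipschitz on $[0,K+1]$, \eqref{2d} and \eqref{J} give
\begin{equation}\label{qvup}
\langle M\rangle_r'\le\frac{\kappa\beta^2}\rho P_{\rho/2}\big[\sigma(v(r))^2\big](x)\le\frac{\kappa\beta^2}\rho\Big(\sigma(X_r^*)^2+\frac{N_0}{\sqrt L}+N_0|J_{s,r}|_\rho\Big),
\end{equation}
where $N_0$ does not depend on $L$. We fix $L$ so that $N_0/\sqrt L\le\ep/4$.

\emph{Step 2. Concentration.} For fixed $r$, the field $J_{s,r}$ is the terminal value of a martingale $Y_q$, $s\le q\le r$, with values in $L_2(p_{\rho/2}(x-z)dz)$. Its total quadratic variation grows at rate at most $N\beta^2k(r-q)$. In any direction $h$ with $|h|_\rho=1$, the rate is
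$$\beta^2\big\|\sigma(v(q))P_{r-q}\big(hp_{\rho/2}(x-\cdot)\big)\big\|_\cH^2\le N\beta^2\sup p_{\rho/2}\le N\beta^2/\rho.$$
For integers $l\ge1$, It\^o's formula gives
$$\frac d{dq}\bE|Y_q|_\rho^{2l}\le Nl\beta^2\Big(k(r-q)+\frac l\rho\Big)\bE|Y_q|_\rho^{2l-2}.$$
By H\"older's inequality and integration, $(\bE|J_{s,r}|_\rho^{2l})^{1/l}\le N\beta^2(V(t)+lL)$. For $l=\lceil\ell\rceil$ this is at most $N/\ell$, because $V(t)\le V(1)+\kappa\ell$.

Call $r$ bad if $N_0|J_{s,r}|_\rho>\ep/4$. For large $t$, each $r$ is bad with probability at most $(N/\ell)^\ell\le t^{-3}$. So, outside an event of probability $\ell t^{-3}$, the bad times with $\rho\ge1$ have measure at most $1$ with respect to $d\rho/\rho$. Outside that event, \eqref{qvup} shows that $\tilde M:=\int dM/\sigma(X^*)$ satisfies
\begin{equation}\label{Mt}
\langle\tilde M\rangle_S\le\beta^2\big((1+\ep/2)\kappa\ell+N\big)\le(1+\ep)\kappa\beta^2\ell.
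\end{equation}

\emph{Step 3. The running maximum.} We use the identity of Az\'ema and Yor \cite{AY}. Take $X$ right-continuous, which does not change $X^*$. The measure $dX^*$ is carried by $\{X=X^*\}$, so integration by parts gives
$$\int_1^{X_r^*}\frac{dz}{\sigma(z)}-\frac{X_r^*-X_r}{\sigma(X_r^*)}=X_0-1+\int_0^r\frac{dX}{\sigma(X^*)}\le\tilde M_r.$$
Thus $X_S^*>K$ forces $\sup\tilde M\ge(1-K^{-\lambda})/\lambda$. By \eqref{Mt} and the exponential martingale inequality,
$$\bP(X_S^*>K)\le\ell t^{-3}+\exp\Big(-\frac{\gamma^2(1-K^{-\lambda})^2}{2(1+\ep)\kappa}\,\ell\Big).$$
Together with \eqref{K}, this proves \eqref{peak}.

\emph{Step 4. The loss of mass.} Let $h:=t/\lceil t\rceil\le1$. Apply \eqref{low1} over a time step $h$, with the levels $Ka$ and $(K+1)a$. Here $\Sigma\le Na\beta$, so \eqref{peak} gives
$$\bE v(s+h)\ge P_h\bE v(s)-2t^{-1-\ep}-Ne^{-c\ell^2},\qquad s\le t-h.$$
After $\lceil t\rceil$ steps we have $\bE v(t)\ge P_tv(0)-o(1)$. On the other hand, \eqref{J} gives $\bE(v(t)-P_tv(0))_+\le N\beta\sqrt{V(t)}=o(1)$. These two bounds prove the lemma.
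\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Let $t$ be so large that $(K+1)a\le\inf u_0$. If $u$ is a reflected solution, then by Lemma \ref{comp} it dominates the field $w$ of Lemma \ref{2low} with $w_0\equiv a$ and the same $n$. If $u$ is a limit solution, then the truncated solution $u_n^i$ with data $u_0^i$ dominates the field $w$ with $w_0=u_0^i\wedge a$. In that case we let $n\to\infty$ and then $i\to\infty$, using Fatou's lemma. In both cases $\bE(a-u(t,x))_+=o(a)$, uniformly in $x$. Hence
$$0\le\bE|u(t,x)-a|=\bE u(t,x)-a+2\bE(a-u(t,x))_+\le\theta(t)-a+o(a).$$
Multiply by $\ell^{1/\lambda}$. Lemma \ref{2up} gives $\limsup\ell^{1/\lambda}\theta(t)\le C_*$. Moreover $\ell^{1/\lambda}a=(\lambda\gamma)^{-1/\lambda}$, which tends to $C_*$ as $\gamma\downarrow\sqrt{2\kappa}$. Both assertions follow.
\end{proof}

\appendix
\section{Proof of the comparison principle (Lemma \ref{comp})}\label{app}

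Results of this type are well known; see \cite{ChH} for equations without drift. Let $w^1,w^2$ be mild solutions with the diffusion coefficient $\sigma_n$, Lipschitz drifts $h^1\le h^2$, and bounded continuous data $w_0^1\le w_0^2$. We show that $w^1\le w^2$. This implies the lemma, since $0$ solves \eqref{lip} with zero data.

First replace $F$ by $p_\ep*F$, whose covariance is smooth and bounded. Denote the solutions by $w^{1,\ep}$ and $w^{2,\ep}$. The field $\psi(w^{1,\ep}-w^{2,\ep})$ solves a linear parabolic SPDE with bounded coefficients, a nonpositive free term, and nonpositive data in $L_2$. By the $L_2$-theory \cite[Theorem 5.1]{Kr99}, it belongs to $L_2(\Omega\times[0,T];H_2^1)$. The maximum principle \cite[Theorem 1.1]{Kr07} states that such a solution is nonpositive. So $w^{1,\ep}\le w^{2,\ep}$.

It remains to let $\ep\to0$ along a sequence. Integrating $g$ against $p_\ep*F$ is the same as integrating $P_\ep g$ against $F$. By the Fourier representation, $\|P_\ep g\|_\cH\le\|g\|_\cH$ and $\|P_\ep g-g\|_\cH\to0$. Hence the functions $e_\ep(t,x):=\|w^{i,\ep}(t,x)-w^i(t,x)\|_{L_2(\Omega)}$ are bounded on $[0,T]\times\bR^d$ uniformly in $\ep$, and for each $(t,x)$,
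$$e_\ep(t,x)^2\le N\int_0^t\Big(\big(P_{t-s}e_\ep(s)(x)\big)^2+\|p_{t-s}(x-\cdot)e_\ep(s)\|_\cH^2\Big)ds+o(1).$$
By Fatou's lemma, $E_\gamma:=\sup_{t\le T,\,x}e^{-\gamma t}\limsup_\ep e_\ep(t,x)^2$ satisfies
$$E_\gamma\le NE_\gamma\int_0^Te^{-\gamma r}(1+k(r))\,dr.$$
For large $\gamma$ this forces $E_\gamma=0$. Therefore $w^1\le w^2$ almost surely at each point, and everywhere by continuity. \qed

\end{document}
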